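\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Mass and Polyhedra with Arbitrary Angles]{Mass and Polyhedra with Arbitrary Dihedral Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Miao and Piubello, which computes the ADM mass from the mean curvature and the dihedral angles of large coordinate polyhedra. The proof treats convex and non-convex edges together and does not need their restriction on the angles. We also obtain the formula along every exhaustion by convex polyhedra.
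\end{abstract}

\maketitle

\section{Introduction}

By the positive mass theorem of Schoen and Yau \cite{SY} and of Witten \cite{Witten}, nonnegative scalar curvature on a complete asymptotically flat $3$-manifold forces the mass, a flux integral at infinity, to be nonnegative. Gromov \cite{Gromov} proposed a local counterpart, in which scalar curvature is tested against the mean curvature and the dihedral angles of a polyhedron. For work on his conjecture, see \cite{Li, Brendle, WXY, Bi}.

Miao \cite{Miao-cube} found that, on large coordinate cubes in dimension three, these two boundary quantities compute the mass. Miao and Piubello \cite[Theorem 1.1]{MP} extended the formula to general polyhedra in all dimensions. Hyperbolic versions are due to Jang and Miao \cite{JM} and to Chai \cite{Chai}.

In this paper, we give a short and self-contained proof of the theorem of Miao and Piubello, in the following stronger form.

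\begin{thm} \label{thm-main}
Suppose $(M^n,g)$, $n \ge 3$, is asymptotically flat, and $\{P_k\}$ are Euclidean polyhedra, convex or not, in the coordinate chart at infinity. Write $\F_k$ and $\E_k$ for the union of the faces and the union of the edges of $P_k$. Assume that
\begin{itemize}
\item[a)] the origin lies inside $P_k$, and $r_k = \min_{x \in \p P_k} |x|$ tends to $\infty$;
\item[b)] the Euclidean $(n-1)$-volume of $\F_k$ is $O(r_k^{n-1})$;
\item[c)] the Euclidean $(n-2)$-volume of $\E_k$ is $O(r_k^{n-2})$.
\end{itemize}
Then the mass of $(M,g)$ is given by
\begin{equation} \label{eq-main}
\m(g) = \frac{1}{(n-1)\omega_{n-1}} \lim_{k \to \infty}
\left( - \int_{\F_k} H \, d\sigma + \int_{\E_k} (\alpha - \bar\alpha) \, d\mu \right).
\end{equation}
In this formula the outward mean curvature $H$, the interior dihedral angle $\alpha$, and the measures $d\sigma$, $d\mu$ are taken with respect to $g$, while $\bar\alpha$ is the Euclidean dihedral angle and $\omega_{n-1}$ is the volume of the unit sphere in $\R^n$.
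\end{thm}

Three remarks relate the theorem and its proof to earlier work.

\begin{remark}
The theorem in \cite{MP} has a fourth hypothesis: $|\sin\bar\alpha| \ge c > 0$ on all edges, with $c$ independent of $k$. Miao \cite[Section 4]{Miao-survey} raised the problem of weakening it. Theorem \ref{thm-main} shows that it can be omitted.
\end{remark}

\begin{remark}
We keep the plan of \cite{Miao-cube, MP}, which is to integrate by parts on each face and to recognize the boundary terms as angle defects. The main simplification is at the edges. In \cite{MP}, one expands the cosine of the angle between two normals, separates convex from non-convex edges, and then inverts the cosine, at the cost of a factor $c^{-3}$ in the error. Instead, we rotate one normal into the other and integrate its angular velocity. The linear part of the integrand is an exact derivative, and its two endpoint values are the boundary terms of the two faces.

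We also dispense with the comparison of normals, connections and second fundamental forms of a general hypersurface in \cite[Section 2]{MP}. After a rotation of coordinates, the calculation made for the faces of a cube in \cite[Section 2]{Miao-cube} applies to any flat face.
\end{remark}

\begin{remark}
The first variation of a dihedral angle is known. It underlies Hayward's corner term \cite{Hayward}, and it appears in Regge calculus in the work of Christiansen \cite[Section 3]{Christiansen} and of Gawlik and Neunteufel \cite[Section 2.3]{GN}. Rotating a frame about an edge is also a familiar device in that subject; see \cite[Section 2]{Christiansen}. We use no result from these papers.
\end{remark}

Our conventions on the metric and the mass agree with those of \cite{MP}.

\begin{definition}
We call $(M^n,g)$ asymptotically flat if its scalar curvature $R$ is integrable and the complement of a compact set is identified with the exterior of a ball in Euclidean space $(\R^n,\bar g)$, in such a way that $h = g - \bar g$ obeys
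\begin{equation} \label{eq-decay}
|h| + |x| \, |\p h| + |x|^2 \, |\p^2 h| = O(|x|^{-p}) \quad \text{for some } p > \frac{n-2}{2}.
\end{equation}
\end{definition}

Let $U$ be the vector field with components $U_j = \sum_i (h_{ij,i} - h_{ii,j})$, and let $B_r = \{|x| < r\}$. The ADM mass \cite{ADM} is defined by
\begin{equation} \label{eq-mass}
2(n-1)\omega_{n-1} \, \m(g) = \lim_{r \to \infty} \int_{\p B_r} U \cdot \bar\nu \, d\bar\sigma .
\end{equation}
Throughout, a bar marks a Euclidean quantity, and $\bar\nu$ is the outward unit normal.

In our proof, the error at an edge is bounded in proportion to its exterior angle. For convex polyhedra this makes conditions b) and c) unnecessary as well.

\begin{thm} \label{thm-convex}
If the polyhedra $P_k$ in Theorem \ref{thm-main} are convex, then \eqref{eq-main} holds under condition a) alone.
\end{thm}

Sections \ref{sec-local} and \ref{sec-flux} prove Theorem \ref{thm-main}. The additional step needed for Theorem \ref{thm-convex} is in Section \ref{sec-convex}.

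\section{Mean curvature and defect of the dihedral angle} \label{sec-local}

This section contains one calculation on a face and one on an edge.

\medskip

\noindent {\bf Setting}: $P \subset \R^n$ is a compact polyhedron. Its boundary consists of finitely many flat faces, which meet in pairs along $(n-2)$-dimensional edges at angles $\bar\alpha \in (0,2\pi)$. For a face $F$, we write $\bar\eta$ for the Euclidean outward unit normal of $\p F$ within $F$.

\medskip

\noindent {\bf Assumption}: The metric $g = \bar g + h$ is defined near $\p P$, and $|h| \le \frac12$ on $\p P$. Norms are Euclidean, and in this section the constants in $O(\cdot)$ depend only on $n$. In particular,
\begin{equation} \label{eq-basic}
\begin{gathered}
g^{ij} = \delta_{ij} - h_{ij} + O(|h|^2), \\
d\sigma = (1 + O(|h|)) \, d\bar\sigma, \qquad d\mu = (1 + O(|h|)) \, d\bar\mu .
\end{gathered}
\end{equation}

\begin{lma} \label{lem-face}
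For each face $F$,
\[
\int_F U \cdot \bar\nu \, d\bar\sigma
= - 2 \int_F H \, d\sigma - \int_{\p F} h(\bar\nu, \bar\eta) \, d\bar\mu
+ \int_F O(|h| \, |\p h|) \, d\bar\sigma .
\]
\end{lma}

\begin{proof}
The statement is invariant under rotation of the coordinates, so we may take $\bar\nu = \p_n$. Let $\gamma$ be the metric that $g$ induces on $F$, and sum over $a, b < n$. The outward unit normal of $F$ for $g$ is dual to $dx_n / \sqrt{g^{nn}}$. Hence, in terms of the Christoffel symbols of $g$,
\[
H = - \frac{\gamma^{ab} \, \Gamma^n_{ab}}{\sqrt{g^{nn}}}
= \frac12 h_{aa,n} - h_{an,a} + O(|h| \, |\p h|).
\]
Since $U \cdot \bar\nu = h_{an,a} - h_{aa,n}$, we get
\[
U \cdot \bar\nu = - 2H - h_{an,a} + O(|h| \, |\p h|).
\]
By the divergence theorem, $\int_F h_{an,a} \, d\bar\sigma = \int_{\p F} h(\bar\nu,\bar\eta) \, d\bar\mu$. As $H = O(|\p h|)$, \eqref{eq-basic} allows us to replace $H \, d\bar\sigma$ by $H \, d\sigma$ within the stated error.
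\end{proof}

\begin{lma} \label{lem-edge}
For each edge $E$, with adjacent faces $F_A$ and $F_B$,
\[
\begin{split}
& \int_E \big[ h(\bar\nu_A, \bar\eta_A) + h(\bar\nu_B, \bar\eta_B) \big] \, d\bar\mu \\
& \qquad = - 2 \int_E (\alpha - \bar\alpha) \, d\mu + \int_E O(|\pi - \bar\alpha| \, |h|^2) \, d\bar\mu .
\end{split}
\]
\end{lma}

\begin{proof}
Fix an interior point of $E$. Let $\bar\theta = \pi - \bar\alpha \in (-\pi,\pi)$ be the signed exterior angle, and put
\[
w(t) = (\cos t) \, \bar\nu_A + (\sin t) \, \bar\eta_A .
\]
Then $(w, w')$ is a Euclidean orthonormal frame of the plane normal to $E$, and
\begin{equation} \label{eq-ends}
(w,w')|_{t=0} = (\bar\nu_A, \bar\eta_A), \qquad (w,w')|_{t=\bar\theta} = (\bar\nu_B, -\bar\eta_B).
\end{equation}

The vector $v = g^{ij} w_j \p_i$ lies in the plane $g$-orthogonal to $E$. As $t$ runs from $0$ to $\bar\theta$, it turns monotonically, by less than half a turn, from the outward $g$-normal direction of $F_A$ to that of $F_B$. The angle it sweeps out is therefore $|\pi - \alpha|$. Moreover, $\pi - \alpha$ has the sign of $\bar\theta$, because the convexity of a wedge does not depend on the inner product. Integrating the angular velocity of $v$, we obtain
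\begin{equation} \label{eq-angle}
\pi - \alpha = \int_0^{\bar\theta} \frac{\sqrt{g(v,v) \, g(v',v') - g(v,v')^2}}{g(v,v)} \, dt .
\end{equation}
By \eqref{eq-basic}, up to errors $O(|h|^2)$,
\[
g(v,v) = 1 - h(w,w), \quad g(v',v') = 1 - h(w',w'), \quad g(v,v')^2 = 0 .
\]
Since $w'' = -w$, the integrand in \eqref{eq-angle} equals
\[
1 + \frac12 \big[ h(w,w) - h(w',w') \big] + O(|h|^2)
= 1 - \frac12 \frac{d}{dt} h(w,w') + O(|h|^2).
\]
Hence \eqref{eq-ends} gives
\[
\bar\alpha - \alpha = \frac12 \big[ h(\bar\nu_A, \bar\eta_A) + h(\bar\nu_B, \bar\eta_B) \big] + O(|\bar\theta| \, |h|^2).
\]
The integrand is $1 + O(|h|)$, so we also have $\alpha - \bar\alpha = O(|\bar\theta| \, |h|)$. Now integrate over $E$, and use \eqref{eq-basic} to replace $(\alpha - \bar\alpha) \, d\bar\mu$ by $(\alpha - \bar\alpha) \, d\mu$.
\end{proof}

\section{Mass flux in terms of faces and edges} \label{sec-flux}

Sum Lemma \ref{lem-face} over the faces of $P$. Every edge receives one boundary term from each of its two faces, and Lemma \ref{lem-edge} evaluates their sum. This proves the following estimate, in which $\F$ and $\E$ are the unions of the faces and of the edges of $P$.

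\begin{prop} \label{prop-main}
If $|h| \le \frac12$ on $\p P$, then
\[
\left| \frac12 \int_{\p P} U \cdot \bar\nu \, d\bar\sigma + \int_\F H \, d\sigma - \int_\E (\alpha - \bar\alpha) \, d\mu \right| \le C(n) \, Q(P),
\]
where
\[
Q(P) = \int_\F |h| \, |\p h| \, d\bar\sigma + \int_\E |\pi - \bar\alpha| \, |h|^2 \, d\bar\mu .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first repeat the standard argument, as in \cite[Section 4]{Bartnik}, that the spheres in \eqref{eq-mass} may be replaced by $\p P_k$. The coordinate expression for the scalar curvature gives
\[
\sum_j \p_j U_j = R + O(|h| \, |\p^2 h| + |\p h|^2) = R + O(|x|^{-2p-2}),
\]
which is integrable near infinity because $2p + 2 > n$. By a) and the divergence theorem on $P_k \setminus B_{r_k/2}$, the fluxes of $U$ through $\p P_k$ and $\p B_{r_k/2}$ differ by $o(1)$. Thus
\begin{equation} \label{eq-flux}
\lim_{k \to \infty} \frac12 \int_{\p P_k} U \cdot \bar\nu \, d\bar\sigma = (n-1)\omega_{n-1} \, \m(g).
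\end{equation}
For large $k$, Proposition \ref{prop-main} applies to $P_k$. By \eqref{eq-decay}, b) and c), we have $Q(P_k) = O(r_k^{n-2-2p})$, which tends to $0$. Formula \eqref{eq-main} follows.
\end{proof}

\section{Exhaustion by convex polyhedra} \label{sec-convex}

Conditions b) and c) were used only to show that $Q(P_k) \to 0$. For convex polyhedra we use the next bound instead. It is a case of the classical local Steiner formula (see \cite[Chapter 4]{Schneider}), and we include its proof.

\begin{lma} \label{lem-convex}
If $P$ is convex, then for every $s > 0$,
\[
s \int_{\F \cap B_s} d\bar\sigma + \frac{s^2}{2} \int_{\E \cap B_s} (\pi - \bar\alpha) \, d\bar\mu \le \frac{\omega_{n-1}}{n} (2s)^n .
\]
\end{lma}

\begin{proof}
Consider the points outside $P$, at distance less than $s$ from $P$, whose unique nearest point in $P$ lies in $B_s$. All of them belong to $B_{2s}$. Those whose nearest point is interior to a face $F$ form a right prism of height $s$ over the interior of $F \cap B_s$. Those whose nearest point is interior to an edge $E$ form the product of the interior of $E \cap B_s$ with a circular sector of radius $s$ and angle $\pi - \bar\alpha$. These sets are disjoint, and their volumes add up to the left side. The right side is the volume of $B_{2s}$.
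\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Cover $\p P_k$ by the shells $\{ s/2 \le |x| < s \}$ with $s = 2^j r_k$, $j \ge 1$. For large $k$, \eqref{eq-decay} and Lemma \ref{lem-convex} show that each shell contributes at most $C s^{n-2-2p}$ to $Q(P_k)$, with $C$ independent of $j$ and $k$. Since $n - 2 - 2p < 0$, summing over $j$ gives $Q(P_k) = O(r_k^{n-2-2p})$. Proposition \ref{prop-main} and \eqref{eq-flux} now yield \eqref{eq-main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM}
R. Arnowitt, S. Deser and C. W. Misner, {\sl Coordinate invariance and energy expressions in general relativity}, Phys. Rev. \textbf{122} (1961), no. 3, 997--1006.

\bibitem{Bartnik}
R. Bartnik, {\sl The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), no. 5, 661--693.

\bibitem{Bi}
Y. Bi, {\sl Dihedral rigidity for convex polytopes by smooth approximation}, arXiv:2608.06320.

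\bibitem{Brendle}
S. Brendle, {\sl Scalar curvature rigidity of convex polytopes}, Invent. Math. \textbf{235} (2024), 669--708.

\bibitem{Chai}
X. Chai, {\sl Mass and polyhedra in asymptotically hyperbolic manifolds}, arXiv:2102.10715.

\bibitem{Christiansen}
S. H. Christiansen, {\sl On the linearization of Regge calculus}, Numer. Math. \textbf{119} (2011), 613--640.

\bibitem{GN}
E. S. Gawlik and M. Neunteufel, {\sl Finite element approximation of scalar curvature in arbitrary dimension}, arXiv:2301.02159.

\bibitem{Gromov}
M. Gromov, {\sl Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. \textbf{12} (2014), no. 8, 1109--1156.

\bibitem{Hayward}
G. Hayward, {\sl Gravitational action for spacetimes with nonsmooth boundaries}, Phys. Rev. D \textbf{47} (1993), 3275--3280.

\bibitem{JM}
H. C. Jang and P. Miao, {\sl Hyperbolic mass via horospheres}, arXiv:2102.01036.

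\bibitem{Li}
C. Li, {\sl A polyhedron comparison theorem for $3$-manifolds with positive scalar curvature}, Invent. Math. \textbf{219} (2020), 1--37.

\bibitem{Miao-cube}
P. Miao, {\sl Measuring mass via coordinate cubes}, Commun. Math. Phys. \textbf{379} (2020), 773--783.

\bibitem{Miao-survey}
P. Miao, {\sl Interpreting mass via Riemannian polyhedra}, arXiv:2103.03201.

\bibitem{MP}
P. Miao and A. Piubello, {\sl Mass and Riemannian polyhedra}, Adv. Math. \textbf{400} (2022), 108287; arXiv:2101.02693.

\bibitem{Schneider}
R. Schneider, {\sl Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{SY}
R. Schoen and S.-T. Yau, {\sl On the proof of the positive mass conjecture in general relativity}, Commun. Math. Phys. \textbf{65} (1979), no. 1, 45--76.

\bibitem{WXY}
J. Wang, Z. Xie and G. Yu, {\sl On Gromov's dihedral extremality and rigidity conjectures}, arXiv:2112.01510.

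\bibitem{Witten}
E. Witten, {\sl A new proof of the positive energy theorem}, Commun. Math. Phys. \textbf{80} (1981), no. 3, 381--402.

\end{thebibliography}

\end{document}
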